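# Weight modules and a counterexample to the Barker–Tuvay conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the equality in Alperin's weight conjecture cannot in general be explained by homomorphisms between weight modules and simple modules. First, we use $\mathrm{SU}_3(2)$ to construct a solvable group in which four weight modules in characteristic $3$ have the same simple head and socle. This disproves the refinement of Alperin's conjecture proposed by Barker and Tuvay. We then construct solvable groups in which every bijection sends almost every weight module to a simple module that occurs neither near its head nor near its socle.

## 1 Introduction

Let $G$ be a finite group, $\ell$ a prime and $k$ an algebraically closed field of characteristic $\ell$. An *$\ell$-weight* of $G$ is a pair $(Q,W)$, where $Q$ is an $\ell$-subgroup and $W$ is a simple projective $k[N_G(Q)/Q]$-module. The Green correspondent of $W$ in $G$ is called a *weight module*. Conjugacy classes of weights correspond bijectively to isomorphism classes of weight modules, so the conjecture of [Al87] takes the following form.

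**Conjecture 1.1** (Alperin). *Every block of $kG$ has as many weight modules as simple modules, up to isomorphism.*

Early cases include $\ell$-solvable groups (see [IN95]), groups of Lie type in defining characteristic [Ca88] and symmetric groups [AF90]. After the reductions to simple groups in [NT11] and [Sp13], Feng [Fe19] proved the conjecture for special linear and unitary groups when $\ell$ does not divide the order of the centre. That restriction was removed in [FLZ23]. A proof for all finite groups has recently been given in the preprint [Op26]. It is a counting argument and does not produce a correspondence.

It remains to ask whether a weight determines a simple module in a natural way. The classical approach starts from Alperin's observation that every weight module is a direct summand of $k[G/P]$, where $P$ is a Sylow $\ell$-subgroup. For groups of Lie type in defining characteristic, taking heads is a bijection from the weight modules to the simple modules (see [Sa77], [Gr78] and [Ca88]). In general the head of a weight module need not be simple. Naehrig [Na10] studied many examples through the algebra $\operatorname{End}_{kG}(k[G/P])$.

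Barker and Tuvay [BT16] proposed a statement that allows for such heads. Call $a\cdot k[G/P]$ a *component* of $k[G/P]$ if $a$ is a block idempotent of $\operatorname{End}_{kG}(k[G/P])$. For a component $L$, let $l(L)$ be the number of isomorphism classes of simple quotients of $L$. Let $w(L)$ be the number of isomorphism classes of weight modules that are direct summands of $L$.

**Conjecture 1.2** (Barker–Tuvay). *For every component $L$ of $k[G/P]$ one has $l(L)=w(L)$.*

This implies Conjecture 1.1. It would hold if the weight modules $M$ could be matched with the simple modules $S$ so that $S$ always occurs in the head or the socle of $M$. Our first result is that it is false.

**Theorem 1.3.** *Let $\ell=3$ and let $G=2^{1+6}\rtimes \mathrm{SU}_3(2)$ be the solvable group of order $2^{10}\cdot 3^3$ defined in Section 4. Then $k[G/P]$ has components $L_+$ and $L_-$ with*
$$w(L_+)=4,\quad l(L_+)=1,\qquad w(L_-)=1,\quad l(L_-)=4.$$
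*In particular, Conjecture 1.2 fails. Moreover, there is no bijection $\Omega$ from the weight modules to the simple modules of $G$ such that each $\Omega(M)$ is a quotient or a submodule of $M$.*

One might try to repair this by looking a bounded number of layers into the weight module, or by allowing a small proportion of exceptions. The next result excludes both, even for principal blocks.

**Theorem 1.4.** *Let $\ell=3$, $N\ge 1$ and $\delta>0$. There is a solvable group $X$ with only one $3$-block and with the following property. For every bijection $\Omega$ from the weight modules to the simple modules of $X$, the proportion of weight modules $M$ such that $\Omega(M)$ is a composition factor of $M/\operatorname{rad}^N M$ or of $\operatorname{soc}^N M$ is less than $\delta$.*

These results are negative and of limited scope. They do not affect Conjecture 1.1, they make no progress on stronger counting conjectures such as Dade's, and we have no example for $\ell\neq 3$. The ingredients are classical. The module $V$ below is a Weil module in the sense of Gérardin [Ge77], and its restriction to $P$ is an endo-permutation module in the sense of Dade [Da78]. The point of the example is that the head and socle of $V$ both afford the two-dimensional representation of a quaternion group.

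Section 2 collects general facts about weight modules. Section 3 describes the orbits of $\mathrm{SU}_3(2)$ on its natural module, and Section 4 uses them to determine the head and socle of the Weil module. Theorems 1.3 and 1.4 are proved in Sections 5 and 6.

## 2 Notation and preliminaries

**Notation.** All modules are finitely generated and are counted up to isomorphism. We fix an $\ell$-modular system $(K,\mathcal O,k)$ which is large enough for the groups considered. If $M$ is a module for a group containing $P$, then $M^P$ denotes the fixed points of $P$, and $M_P$ denotes the largest quotient on which $P$ acts trivially. If $P$ is a normal Sylow $\ell$-subgroup and $M$ is a module over $k$, these are the socle and the head of $M$.

### 2.1 Weight modules

We use two standard facts.

- The weight module of $(Q,W)$ is the unique indecomposable trivial source module with vertex $Q$ whose Brauer quotient at $Q$ is $W$ (see [Br85]).
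- Every weight module is a direct summand of $k[G/P]$ (see [Al87]).

Recall also that $Q=O_\ell(N_G(Q))$ for every weight $(Q,W)$.

**Lemma 2.1.**

1. *The weight modules of $G_1\times G_2$ are the outer tensor products of weight modules of $G_1$ and $G_2$.*
2. *If $A$ is a normal $\ell$-subgroup of $G$, then the weight modules of $G$ are the inflations of those of $G/A$.*

*Proof.* (1) Let $(Q,W)$ be a weight of $G=G_1\times G_2$, and let $Q_i$ be the projection of $Q$ to $G_i$. Then $N_G(Q)$ normalizes $Q_1\times Q_2$, so $N_{Q_1\times Q_2}(Q)\le O_\ell(N_G(Q))=Q$. Hence $Q=Q_1\times Q_2$, and $W=W_1\otimes W_2$ for weights $(Q_i,W_i)$ of $G_i$. Conversely, every such product is a weight. The tensor product of the two weight modules is an indecomposable trivial source module with vertex $Q$ and Brauer quotient $W$.

(2) For a weight $(Q,W)$ we have $N_{AQ}(Q)\le O_\ell(N_G(Q))=Q$, so $A\le Q$. Thus the weights of $G$ and $G/A$ correspond. The inflation of the weight module of $(Q/A,W)$ is an indecomposable trivial source module with vertex $Q$ and Brauer quotient $W$. ∎

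### 2.2 Components

There are no non-zero homomorphisms between distinct components. Conversely, suppose that $k[G/P]=L\oplus L'$ with $\operatorname{Hom}_{kG}(L,L')=\operatorname{Hom}_{kG}(L',L)=0$. Then the projection onto $L$ is central in $\operatorname{End}_{kG}(k[G/P])$, so $L$ is a sum of components.

Every simple module $S$ has $S^P\ne0$ and $S_P\neq 0$. It is therefore a quotient of some component $L$ and a submodule of some component $L'$. This gives a non-zero map $L\to L'$, so $L=L'$. Thus $S$ belongs to exactly one component, and $l(L)$ also counts the simple submodules of $L$.

## 3 The group $\mathrm{SU}_3(2)$

From now on $\ell=3$. Write $\mathbb F_4=\{0,1,\omega,\bar\omega\}$, where $\bar a=a^2$. Let $U=\mathbb F_4^3$ with the hermitian form $\langle u,v\rangle=\sum_i u_i\bar v_i$, and let $H=\mathrm{SU}(U)=\mathrm{SU}_3(2)$, a group of order $216$.

Let $P$ be generated by the diagonal matrices of determinant $1$ and the permutation matrix of a $3$-cycle. It is extraspecial of order $27$, and $Z(P)=Z(H)$ consists of the scalar matrices. Let $z$ be the permutation matrix of a transposition. It lies in $H$ because the characteristic is $2$.

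It is well known that $H/Z(H)$ is a Frobenius group with kernel of order $9$ and quaternion complement of order $8$ (see [Hu67, II.10.14]). Hence
$$H=P\rtimes E,\qquad E\cong Q_8,\qquad C_H(P)\le P,$$
and $E$ permutes the eight non-trivial linear characters of $P$ transitively. We choose $E$ to contain $z$, so that $Z(E)=\langle z\rangle$.

The simple $kH$-modules are those of $H/P\cong E$. There are four one-dimensional modules $\lambda_1,\dots,\lambda_4$, on which $z$ acts trivially. There is one two-dimensional module $T$, on which $z$ acts as $-1$. We have
$$T^*\cong T,\qquad T\otimes\lambda_i\cong T,\qquad T\otimes T\cong\lambda_1\oplus\dots\oplus\lambda_4. \tag{3.1}$$

**Lemma 3.1.**

1. *$P$ has six orbits on $U$, and $0$ is its only fixed point.*
2. *The involution $z$ stabilizes every $P$-orbit on $U$.*
3. *$H$ has three orbits on $U$.*

*Proof.* Consider the diagonal matrices of determinant $1$. They are transitive on the vectors with a given support of size at most $2$. They are also transitive on the vectors with a given non-zero value of $u_1u_2u_3$. The $3$-cycle permutes the supports of each size transitively and preserves $u_1u_2u_3$. So the $P$-orbits are:

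- the set $\{0\}$;
- the $9$ vectors with exactly one non-zero coordinate;
- the $27$ vectors with exactly two non-zero coordinates;
- for each $c\in\mathbb F_4^\times$, the $9$ vectors with $u_1u_2u_3=c$.

Each of these is stable under all permutations of the coordinates. This proves (1) and (2).

By Witt's theorem, $\mathrm{GU}(U)$ has three orbits, represented by $0$, $(1,0,0)$ and $(1,1,0)$. These vectors are fixed by $\operatorname{diag}(1,1,c)$ for every $c\in\mathbb F_4^\times$. Hence $H$ has the same orbits. ∎

## 4 The Weil module

Let
$$R=\{(u,a)\in U\times\mathbb F_4\mid a+\bar a=\langle u,u\rangle\},\qquad (u,a)(v,b)=(u+v,\ a+b+\langle u,v\rangle).$$
This is a group of order $2^7$. The commutator of $(u,a)$ and $(v,b)$ is $(0,\langle u,v\rangle+\langle v,u\rangle)$, and this defines a non-degenerate alternating form on the $\mathbb F_2$-space $U$. So $R$ is extraspecial with centre $Z=\{(0,0),(0,1)\}$.

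The group $H$ acts on $R$ by $h\cdot(u,a)=(hu,a)$. We set
$$G=R\rtimes H.$$
Then $G$ is solvable and $P$ is a Sylow $3$-subgroup of $G$. By Lemma 3.1(1) we have $C_R(P)=Z$, so
$$N_G(P)=Z\times H. \tag{4.1}$$

Let $\theta$ be the unique irreducible character of $R$ that is non-trivial on $Z$. It has degree $8$ and is $G$-invariant. It extends to $RP$ because $|R|$ and $|P|$ are coprime, and to $RE$ because $Q_8$ has trivial Schur multiplier. Hence it extends to a character $\chi$ of $G$ (see [Is76, Cor. 8.16, Thm. 11.7 and Cor. 11.31]).

Let $\widetilde V$ be an $\mathcal OG$-lattice affording $\chi$, and put $V=k\otimes_{\mathcal O}\widetilde V$. Since $R$ is a $3'$-group, $\operatorname{Res}^G_RV$ is simple.

**Lemma 4.1.** *As a $kH$-module, $\operatorname{End}_k(V)$ is the permutation module on the set $U$. Likewise, $\operatorname{Res}^G_H(\chi\bar\chi)$ is the permutation character of $U$. In particular, $\operatorname{End}_{kP}(V)$ has dimension $6$, and $z$ acts trivially on it.*

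*Proof.* Since $\omega+\bar\omega=1$, the elements $r_u=(u,\omega\langle u,u\rangle)$ lie in $R$. They form a transversal of $Z$ in $R$, and $hr_uh^{-1}=r_{hu}$ for $h\in H$.

The module $V$ is simple for $R$, and $Z$ acts on it by scalars. So the images of the $64$ elements $r_u$ span $\operatorname{End}_k(V)$, and hence form a basis permuted by $H$. The same argument applies over $K$.

The sums over the $P$-orbits form a basis of $\operatorname{End}_{kP}(V)$. The last assertion now follows from Lemma 3.1. ∎

**Proposition 4.2.** *We have $V^P\cong T\cong V_P$ as $kE$-modules.*

*Proof.* By Lemmas 3.1 and 4.1,
$$\langle\chi,\chi\rangle_P=6,\qquad \langle\chi,\chi\rangle_H=3.$$
If one non-trivial linear character of $P$ occurred in $\chi$, then all eight would occur, contradicting the first equality. Let $\xi$ and $\bar\xi$ be the two irreducible characters of $P$ of degree $3$. Then
$$\operatorname{Res}^G_P\chi=a\cdot 1_P+b\,\xi+c\,\bar\xi,\qquad a^2+b^2+c^2=6,\qquad a+3b+3c=8.$$
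The only solution is $a=2$ and $b=c=1$.

The three homogeneous components are the eigenspaces of $Z(P)=Z(H)$, so they are $H$-stable. As $\langle\chi,\chi\rangle_H=3$, each of them is irreducible for $H$. Thus the pure sublattice $\widetilde V^P$ affords the two-dimensional irreducible character of $E$, and $T$ is a direct summand of $V^P$. The same argument applies to the dual lattice. It shows that $T\cong T^*$ is a direct summand of $V_P\cong((V^*)^P)^*$.

Composing with $V\to V_P$ and $V^P\to V$ gives an embedding of $kE$-modules
$$\operatorname{Hom}_k(V_P,V^P)\hookrightarrow\operatorname{End}_{kP}(V).$$
By Lemma 4.1, $z$ acts trivially on the right-hand side. Hence it acts by one and the same scalar on $V_P$ and $V^P$. This scalar is $-1$, because $T$ occurs in both. So $V_P\cong T^{\oplus i}$ and $V^P\cong T^{\oplus j}$ with $i,j\ge1$. Comparing dimensions gives $4ij\le6$, whence $i=j=1$. ∎

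**Corollary 4.3.** *$\operatorname{Res}^G_PV$ is indecomposable.*

*Proof.* The module $\operatorname{Res}^G_HV$ has simple socle, so it is indecomposable. It is a direct summand of $\operatorname{Ind}_P^HV_0$ for some indecomposable $kP$-module $V_0$. As $P$ is normal in $H$, every indecomposable summand of $\operatorname{Res}^G_PV$ is conjugate to $V_0$. Their common dimension divides $8$, so it is prime to $3$.

Each of these summands therefore contributes a trivial direct summand to the $kP$-module $\operatorname{End}_k(V)$. By Lemmas 4.1 and 3.1(1), that module has exactly one trivial summand. ∎

## 5 Proof of Theorem 1.3

Let $\varepsilon$ be the non-trivial one-dimensional $kZ$-module, let $e\in kZ$ be its idempotent, and put $B=kGe$. The module $V$ extends the unique simple $kR$-module lying over $\varepsilon$. So by Clifford theory, the functor
$$\Phi:kH\text{-mod}\longrightarrow B\text{-mod},\qquad \Phi(Y)=V\otimes\operatorname{Inf}_{G/R}^GY,$$
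is an equivalence. The algebra $kH$ is indecomposable because $C_H(P)\le P$, so $B$ is a block.

For a simple $kH$-module $W$ we put
$$S_W=\Phi(W),\qquad M_W=\operatorname{Ind}_{Z\times H}^G(\varepsilon\otimes W).$$
The five modules $S_W$ are the simple $B$-modules. In what follows, $V^*$ is regarded as a $kH$-module by restriction.

**Proposition 5.1.**

1. *$M_W\cong\Phi(V^*\otimes W)$, and this module is indecomposable.*
2. *The five modules $M_W$ are the weight modules of $B$, and*
$$e\cdot k[G/P]\cong M_{\lambda_1}\oplus M_{\lambda_2}\oplus M_{\lambda_3}\oplus M_{\lambda_4}\oplus M_T^{\oplus2}.$$
3. *The head and socle of each $M_{\lambda_i}$ are isomorphic to $S_T$. The head and socle of $M_T$ are isomorphic to $S_{\lambda_1}\oplus\dots\oplus S_{\lambda_4}$.*
4. *$\operatorname{Hom}_{kG}(M_{\lambda_i},M_T)=\operatorname{Hom}_{kG}(M_T,M_{\lambda_i})=0$ for all $i$.*

*Proof.* For every $kH$-module $Y$, Frobenius reciprocity gives natural isomorphisms
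$$\operatorname{Hom}_{kG}(M_W,\Phi(Y))\cong\operatorname{Hom}_{kH}(W,V\otimes Y)\cong\operatorname{Hom}_{kH}(V^*\otimes W,Y).$$
Hence $M_W\cong\Phi(V^*\otimes W)$.

Let $\Lambda=\operatorname{End}_{kP}(V^*)$. This algebra is local by Corollary 4.3, and $z$ acts trivially on it by Lemma 4.1. Since $P$ acts trivially on the simple modules $W$ and $W'$, we have
$$\operatorname{Hom}_{kG}(M_W,M_{W'})\cong\bigl(\Lambda\otimes\operatorname{Hom}_k(W,W')\bigr)^E. \tag{5.1}$$
For $W=W'$ this is an isomorphism of algebras. The ideal $(J(\Lambda)\otimes\operatorname{End}_k(W))^E$ is nilpotent, and the quotient by it is $\operatorname{End}_{kE}(W)=k$. So $M_W$ is indecomposable, which proves (1).

If exactly one of $W$ and $W'$ is $T$, then $z$ acts as $-1$ on $\Lambda\otimes\operatorname{Hom}_k(W,W')$. So the right-hand side of (5.1) vanishes, which proves (4).

By (4.1), the pairs $(P,\varepsilon\otimes W)$ are five pairwise non-conjugate weights. By (1), their weight modules are the $M_W$. We also have
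$$e\cdot k[G/P]\cong\operatorname{Ind}_{Z\times H}^G(\varepsilon\otimes k[H/P]),\qquad k[H/P]\cong\lambda_1\oplus\dots\oplus\lambda_4\oplus T^{\oplus2}.$$
This gives the decomposition in (2). Every weight module of $B$ is a summand of $e\cdot k[G/P]$, so there are no others.

Finally, Proposition 4.2 shows that the head $(V^*)_P\otimes W$ and the socle $(V^*)^P\otimes W$ of $V^*\otimes W$ are both isomorphic to $T\otimes W$. Now (3) follows from (3.1). ∎

*Proof of Theorem 1.3.* Put $L_+=M_{\lambda_1}\oplus\dots\oplus M_{\lambda_4}$ and $L_-=M_T^{\oplus2}$. Then
$$k[G/P]\cong L_+\oplus L_-\oplus(1-e)\,k[G/P].$$
There are no non-zero homomorphisms between two different terms, by Proposition 5.1(4) and because $e$ is central. So $L_+$ and $L_-$ are sums of components.

By Proposition 5.1(3), any two of the $M_{\lambda_i}$ are linked by a non-zero map through $S_T$. Hence $L_+$ is a single component. So is $L_-$, since $M_T$ is indecomposable. The values of $w$ and $l$ now follow from Proposition 5.1(2) and (3).

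A bijection $\Omega$ as in the theorem would have to send all four modules $M_{\lambda_i}$ to $S_T$, which is impossible. ∎

**Remark 5.2.** The block $B$ has five simple modules and five weight modules, as Conjecture 1.1 requires. The discrepancies $w-l=3$ and $w-l=-3$ of its two components cancel.

## 6 Proof of Theorem 1.4

We keep the group $G$ of Section 4. Since $G$ is solvable, it has the same number $n$ of weight modules and of simple modules (see [IN95]). Define a function $s$ on the weight modules and a function $t$ on the simple modules by
$$s(M_{\lambda_i})=1,\qquad s(M_T)=-1,\qquad t(S_T)=1,\qquad t(S_{\lambda_i})=-1,$$
and let both vanish outside the block $B$. The mean of $s$ is $3/n$ and the mean of $t$ is $-3/n$. By Proposition 5.1(3),
$$s(M)=t(S)\quad\text{whenever $S$ occurs in the head or the socle of $M$.} \tag{6.1}$$

Let $m\ge1$. By Lemma 2.1(1), the weight modules of $G^m$ are the $n^m$ products $M=M_1\otimes\dots\otimes M_m$ of weight modules of $G$. The simple modules of $G^m$ are the $n^m$ products $S=S_1\otimes\dots\otimes S_m$ of simple modules of $G$. Put $s(M)=\sum_is(M_i)$ and $t(S)=\sum_it(S_i)$.

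**Lemma 6.1.** *If $S$ is a composition factor of $M/\operatorname{rad}^NM$ or of $\operatorname{soc}^NM$, then $|s(M)-t(S)|\le2N$.*

*Proof.* Since $k$ is algebraically closed,
$$\operatorname{rad}^jM=\sum_{j_1+\dots+j_m=j}\operatorname{rad}^{j_1}M_1\otimes\dots\otimes\operatorname{rad}^{j_m}M_m.$$
Suppose that $S$ occurs in $\operatorname{rad}^jM/\operatorname{rad}^{j+1}M$ with $j<N$. Then there are $j_1,\dots,j_m$ with sum $j$ such that each $S_i$ occurs in $\operatorname{rad}^{j_i}M_i/\operatorname{rad}^{j_i+1}M_i$. Hence $S_i$ occurs in the head of $M_i$ for all but at most $N$ indices $i$.

If instead $S$ is a composition factor of $\operatorname{soc}^NM$, we apply the same argument to $M^*$. It shows that $S_i$ occurs in the socle of $M_i$ for all but at most $N$ indices.

In both cases the claim follows from (6.1), since $|s(M_i)-t(S_i)|\le2$ for every $i$. ∎

*Proof of Theorem 1.4.* Choose $m$ so large that $3m/n>N$ and
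$$\eta:=\frac{m}{(3m/n-N)^2}<\frac\delta2 .$$
For a uniformly chosen weight module $M$ of $G^m$, the value $s(M)$ is a sum of $m$ independent random variables, each of mean $3/n$ and variance at most $1$. By Chebyshev's inequality, the proportion of weight modules with $s(M)\le N$ is at most $\eta$. In the same way, the proportion of simple modules with $t(S)\ge-N$ is at most $\eta$.

Let $\Omega$ be any bijection from the weight modules to the simple modules of $G^m$. Outside a proportion of at most $2\eta<\delta$ of the weight modules, we have $s(M)>N$ and $t(\Omega(M))<-N$. For such $M$, Lemma 6.1 shows that $\Omega(M)$ is a composition factor of neither $M/\operatorname{rad}^NM$ nor $\operatorname{soc}^NM$.

Finally, let $A$ be the regular $\mathbb F_3[G^m]$-module and put $X=A\rtimes G^m$. This group is solvable, and it has only one $3$-block because $C_X(A)=A$. Its simple modules are the inflations of those of $G^m$, and by Lemma 2.1(2) so are its weight modules. Inflation preserves radical and socle series, so $X$ has the required property. ∎

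## References

[Al87] J. L. Alperin, Weights for finite groups, in: *The Arcata Conference on Representations of Finite Groups*, Proc. Sympos. Pure Math. 47, Part 1, Amer. Math. Soc., 1987, 369–379.

[AF90] J. L. Alperin, P. Fong, Weights for symmetric and general linear groups, *J. Algebra* 131 (1990), 2–22.

[BT16] L. Barker, İ. Tuvay, A refinement of Alperin's Conjecture for blocks of the endomorphism algebra of the Sylow permutation module, *Arch. Math.* 106 (2016), 15–20.

[Br85] M. Broué, On Scott modules and $p$-permutation modules: an approach through the Brauer morphism, *Proc. Amer. Math. Soc.* 93 (1985), 401–408.

[Ca88] M. Cabanes, Brauer morphism between modular Hecke algebras, *J. Algebra* 115 (1988), 1–31.

[Da78] E. C. Dade, Endo-permutation modules over $p$-groups, I, *Ann. of Math.* 107 (1978), 459–494.

[Fe19] Z. Feng, The blocks and weights of finite special linear and unitary groups, *J. Algebra* 523 (2019), 53–92.

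[FLZ23] Z. Feng, Z. Li, J. Zhang, Morita equivalences and the inductive blockwise Alperin weight condition for type A, *Trans. Amer. Math. Soc.* 376 (2023).

[Ge77] P. Gérardin, Weil representations associated to finite fields, *J. Algebra* 46 (1977), 54–101.

[Gr78] J. A. Green, On a theorem of H. Sawada, *J. London Math. Soc.* (2) 18 (1978), 247–252.

[Hu67] B. Huppert, *Endliche Gruppen I*, Springer, 1967.

[Is76] I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.

[IN95] I. M. Isaacs, G. Navarro, Weights and vertices for characters of $\pi$-separable groups, *J. Algebra* 177 (1995), 339–366.

[Na10] N. Naehrig, Endomorphism rings of permutation modules, *J. Algebra* 324 (2010), 1044–1075.

[NT11] G. Navarro, P. H. Tiep, A reduction theorem for the Alperin weight conjecture, *Invent. Math.* 184 (2011), 529–565.

[Op26] OpenAI, The blockwise Alperin weight conjecture, preprint, September 2026, github.com/openai/math.

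[Sa77] H. Sawada, A characterization of the modular representations of finite groups with split $(B,N)$-pairs, *Math. Z.* 155 (1977), 29–41.

[Sp13] B. Späth, A reduction theorem for the blockwise Alperin weight conjecture, *J. Group Theory* 16 (2013), 159–220.
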